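\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks[3]

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\A{{\mathcal A}}
\newcommand\CC{{\mathbb C}}
\newcommand\RR{{\mathbb R}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\NN{{\mathbb N}}
\newcommand\PP{{\mathbb P}}

\title[Reversible chains with polynomial eigenfunctions]
{Classifying the reversible Markov difference operators with polynomial eigenfunctions in any number of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the generators of irreducible reversible Markov chains with bounded jumps on a subset of $\ZZ^d$ which have a basis of polynomial eigenfunctions. We assume that the weight defines an inner product on all polynomials. Otherwise the dimension, the state space, the jumps and the eigenvalues are arbitrary, and the operator is not assumed to preserve the degree. Up to an affine change of variables, the state space is $\NN^d$, the weight is a product of Charlier and multivariate Meixner weights, and the operator is a sum of terms of four explicit types. We also solve the problem for symmetric polynomials on tuples of partitions of bounded length. There the Jack parameter and the interaction of the discrete $\beta$-ensembles come out of the classification.
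\end{abstract}

\maketitle

\section{Introduction}

Charlier and Meixner polynomials owe many of their applications to two facts: they are eigenfunctions of a second order difference operator, and this operator generates a birth and death process.

Keeping the first property and letting the order grow leads to the discrete version of Krall's problem, raised by Askey in 1991. Adding a mass point to a classical weight produced operators of infinite order (\cite{BH}, \cite{BK}). Dur\'an \cite{D} discovered that one should multiply the weight by a polynomial instead. Dur\'an and de la Iglesia \cite{DI} proved his conjectures for the Charlier, Meixner and Krawtchouk weights, and so obtained large families of bispectral orthogonal polynomials with operators of arbitrarily high order. For differential operators in one variable, the classification has recently been completed by Castillo and Shapiro \cite{CS}.

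In several variables it is the second property which has produced the examples. Multivariate Charlier, Meixner, Krawtchouk and Hahn polynomials diagonalize population models and urn schemes (\cite{Mi}, \cite{KM}, \cite{KZ}). They are bispectral (\cite{GI}, \cite{I}), and they are behind the self-duality of independent walkers and of the inclusion process (\cite{GRV}, \cite{FG}). Their symmetric analogues appear in Markov processes on partitions (\cite{BO}, \cite{Ol}, \cite{Pe}, \cite{GS}, \cite{KaS}).

Much less is known in the converse direction. The closest result is due to Iliev and Xu \cite{IX}. They classify the operators with shifts $\pm e_i$ and $e_i-e_j$ whose eigenvalues depend only on the degree, under conditions on the boundary of the support. They allow finite supports and coefficients of either sign. They also observe \cite[Remark 2.4]{IX} that the problem appears to be much harder as soon as the shifts $\pm(e_i+e_j)$ are added. Their assumption on the eigenvalues leaves out most particle systems on graphs. Redig and Sau \cite{RS} characterize factorized self-duality in a class of systems in which one particle jumps at a time, and Petrov \cite{Pe} characterizes the $z$-measures on partitions through $\mathfrak{sl}(2)$ operators which add or remove one box. For diffusions, the problem was solved by Mazet \cite{Ma} on the line and by Bakry, Orevkov and Zani \cite{BOZ} on bounded planar domains. The latter point out how few classification results there are beyond dimension one.

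In this paper we treat Markov difference operators of every order in every dimension. Let $S$ be a subset of a translate of $\ZZ^d$, and let
\begin{equation}\label{L}
Lf(x)=\sum_{v\in\ZZ^d\setminus\{0\}}r_v(x)\bigl(f(x+v)-f(x)\bigr),\qquad x\in S.
\end{equation}
The rates $r_v:S\to[0,\infty)$ are arbitrary functions, only finitely many of them are not identically zero, and $r_v(x)=0$ when $x+v\notin S$. We call $L$ a \emph{reversible chain} if any two points of $S$ are joined by jumps of positive rate and there is a weight $\pi:S\to(0,\infty)$, with finite moments of all orders, such that
\begin{equation}\label{db}
\pi(x)r_v(x)=\pi(x+v)r_{-v}(x+v),\qquad x,\ x+v\in S.
\end{equation}
Write $\PP=\RR[x_1,\ldots,x_d]$ and $\NN=\{0,1,2,\ldots\}$. A set is \emph{thin} if some nonzero polynomial vanishes on it. The weight $\pi$ defines an inner product on $\PP$ exactly when $S$ is not thin. We solve the following two problems.

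\bigskip
\noindent\textbf{Problem A.}
Find all reversible chains, on all sets $S\subset\ZZ^d$ which are not thin, such that $\PP$ has a basis of eigenfunctions of $L$.

\bigskip
For the second problem, split $\{1,\ldots,d\}$ into intervals $I_1,\ldots,I_p$, which we call groups. Let $W$ be the product of their symmetric groups. Fix any $\rho\in\RR^d$ which is strictly decreasing on each group. After a translation, its last entry in each group is $0$. Put
\begin{equation}\label{Srho}
S_\rho=\{\rho+\lambda:\ \lambda\in\NN^d\text{ is nonincreasing on each group}\}.
\end{equation}
A point of $S_\rho$ is thus a $p$-tuple of partitions.

\bigskip
\noindent\textbf{Problem B.}
Find all $\rho$ and all reversible chains on $S_\rho$ such that the algebra $\PP^W$ of invariant polynomials has a basis of eigenfunctions of $L$.

\bigskip
The answers are given in terms of the following data. Take a partition of $\{1,\ldots,d\}$ into blocks $B_0,B_1,\ldots,B_m$, where $B_0$ may be empty and $m$ may be zero. Take numbers $c_1,\ldots,c_d>0$ and $\beta_1,\ldots,\beta_m\in\RR$. Writing $x_B=\sum_{i\in B}x_i$, set
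\begin{equation}\label{g}
g_i(x)=\begin{cases}c_i,& i\in B_0,\\ c_i(\beta_k+x_{B_k}),& i\in B_k,\ k\ge1.\end{cases}
\end{equation}
For numbers $\mu_i\ge0$ and $\mu_{ij}=\mu_{ji}\ge0$, define polynomials $P_v$ by the following table.

\bigskip
\begin{center}
\begin{tabular}{||l|c|c|l||}
\hline
Type & $v$ & $P_v(x)$ & Allowed when\\
\hline
death & $-e_i$ & $\mu_ix_i$ & always\\
\hline
birth & $e_i$ & $\mu_ig_i(x)$ & always\\
\hline
hop & $e_i-e_j$ & $\mu_{ij}c_ix_j$ & $i,j$ lie in the same block\\
\hline
inclusion & $e_i-e_j$ & $\mu_{ij}g_i(x)x_j$ & $\{i\},\{j\}\in\{B_1,\ldots,B_m\}$, $c_i=c_j$\\
\hline
\end{tabular}
\end{center}
\bigskip

\noindent
For all other pairs $\mu_{ij}=0$, and for all other $v$ we put $P_v=0$. Consider the graph on $\{0,1,\ldots,d\}$ with an edge $\{0,i\}$ when $\mu_i>0$ and an edge $\{i,j\}$ when $\mu_{ij}>0$. If it is connected we call $(P_v)_v$ a \emph{Charlier--Meixner system}. The system is \emph{admissible} for $\rho$ if
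\begin{equation}\label{adm}
\beta_k+\rho_{B_k}>0,\qquad c_{B_k}<1,\qquad k=1,\ldots,m.
\end{equation}
Its weight is
\begin{equation}\label{pi0}
\pi_0(x)=\prod_{i=1}^d\frac{c_i^{x_i}}{\Gamma(x_i+1)}\prod_{k=1}^m\Gamma(\beta_k+x_{B_k}).
\end{equation}
On $\NN^d$ this is a product of Poisson and negative multinomial weights, that is, of Charlier and multivariate Meixner weights.

The proofs rest on three ingredients.

\medskip
\noindent\textbf{The first ingredient: the weight at infinity.}
The rates turn out to be rational functions, so \eqref{db} makes $\pi$ a hypergeometric term. The structure theory of such terms, due to Ore, Sato and Payne, shows that $S$ looks like a union of polyhedral cones. We deduce that, apart from a thin set, $\pi$ decays at least exponentially and at most factorially.

\medskip
\noindent\textbf{The second ingredient: positivity.}
With these estimates, a maximum principle shows that $L$ cannot raise the degree of a polynomial. The rates then have degree at most two. A form of Boltzmann's entropy inequality shows that a quadratic rate has the same leading part as the rate of the reverse jump.

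\medskip
\noindent\textbf{The third ingredient: counting walls.}
Each step of a jump towards a wall of $S$ costs one linear factor of its rate. By the second ingredient, only one particle can move at a time. For partitions the rates also have poles, and the count is made at the extreme jumps. The idea of recovering extreme coefficients from their poles and their vanishing on the boundary goes back to Knop and Sahi (\cite{KS}, \cite{Kn}).

\medskip
Section \ref{spre} collects the basic facts on the rates. Sections \ref{sw} and \ref{sdeg} contain the first two ingredients. Section \ref{sone} solves the reversibility equations for jumps of one particle. Problems A and B are solved in Sections \ref{slat} and \ref{spar}. Two technical proofs are postponed to Section \ref{sproofs}.

We now state the main results.

\begin{theorem}\label{thA}
Let $L$ be a reversible chain on a set $S\subset\ZZ^d$ which is not thin. The following are equivalent.

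\noindent(1) $\PP$ has a basis of eigenfunctions of $L$.

\noindent(2) For every $n$, $L$ preserves the polynomials of degree at most $n$.

\noindent(3) After an invertible affine change of variables, $S=\NN^d$ and $r_v=P_v$ for a Charlier--Meixner system admissible for $\rho=0$.

\noindent In that case $\pi$ is a multiple of \eqref{pi0}. Every such system defines a reversible chain.
\end{theorem}

Given numbers $\theta_1,\ldots,\theta_p>0$, put
\begin{align}
J_v(x)&=\prod_{s=1}^p\ \prod_{\substack{i,j\in I_s\\ v_i<v_j}}\ \prod_{n=0}^{v_j-v_i-1}\frac{x_i-x_j-\theta_s-n}{x_i-x_j-n},\label{J}\\
\delta(x)&=\prod_{s=1}^p\ \prod_{\substack{i,j\in I_s\\ i<j}}(x_i-x_j)\frac{\Gamma(x_i-x_j+\theta_s)}{\Gamma(x_i-x_j+1-\theta_s)}.\label{delta}
\end{align}
On each group, $\delta$ is the interaction of the discrete $\beta$-ensembles \cite{BGG}, with Jack parameter $\theta_s$. We call a system invariant if $P_{wv}(wx)=P_v(x)$ and $g_{w(i)}(wx)=g_i(x)$ for all $w\in W$.

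\begin{theorem}\label{thB}
Let $L$ be a reversible chain on $S_\rho$. The following are equivalent.

\noindent(1) $\PP^W$ has a basis of eigenfunctions of $L$.

\noindent(2) For every $n$, $L$ preserves the elements of $\PP^W$ of degree at most $n$.

\noindent(3) On each group $I_s$ the gaps $\rho_i-\rho_{i+1}$ have a common value $\theta_s$, and there is an invariant Charlier--Meixner system, admissible for $\rho$, such that
\[
r_v(x)=P_v(x)J_v(x),\qquad x,\ x+v\in S_\rho.
\]

\noindent In that case $\pi$ is a multiple of $\pi_0\delta$. All such data define a reversible chain.
\end{theorem}

For a single partition with at most $d$ parts, for instance, the only weights are $\delta(x)\prod_ic^{x_i}/\Gamma(x_i+1)$ multiplied by $1$, by $\Gamma(\beta+\sum_ix_i)$ or by $\prod_i\Gamma(\beta+x_i)$.

The basic chains in these lists are known from the papers quoted above; what is new is that there are no others. Condition (1) is equivalent to asking that each polynomial of the algebra lie in a finite dimensional subspace of it which is stable under $L$. Hence Theorem \ref{thA} also describes the reversible population and reaction models for which every moment equation closes after finitely many steps (compare \cite{So}).

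Positivity of the rates is essential, as the operators of \cite{DI} show. We do not classify operators with coefficients of both signs, nor chains on finite sets such as those of Krawtchouk and Hahn. Extensions to operators of infinite order and to nonreversible chains are given in Section \ref{slat}.

\section{Preliminaries}\label{spre}

Up to the end of Section \ref{sdeg} we treat both problems together. In \emph{Case A} we put $W=\{1\}$ and $\rho=0$. After an affine change of variables we may assume that $S-S$ generates $\ZZ^d$. In \emph{Case B} we have $S=S_\rho$. In both cases we write $\A=\PP^W$, and $L$ is a reversible chain with $L\A\subset\A$. Since $S$ is not thin, we identify a polynomial with its restriction to $S$. The algebra $\A$ separates the orbits of $W$ in $\CC^d$, and different points of $S$ lie in different orbits.

A property holds for \emph{generic} $x$ if it holds outside a thin set. A rational function $h\ne0$ has an expansion
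\[
h(tx)=\sum_{k\le\deg h}h^{[k]}(x)t^k,\qquad t\to\infty,
\]
with $h^{[k]}$ homogeneous of degree $k$. We call $h^*=h^{[\deg h]}$ its leading part.

We will use Lagrange interpolation in the following form. Let $U\subset\ZZ^d$ be a finite set containing $0$ and $v\ne0$, and let $\varphi\in\A$. Put
\begin{equation}\label{lag}
F_x(y)=\prod_{u\in U\setminus\{v\}}\bigl(\varphi(y)-\varphi(x+u)\bigr),\quad A(x)=(LF_x)(x),\quad D(x)=F_x(x+v).
\end{equation}
Both $A$ and $D$ are polynomials, because $F_x$ is a combination of elements of $\A$ with coefficients polynomial in $x$. If $U$ contains all the jumps of positive rate at a point $x\in S$, then
\begin{equation}\label{lag2}
A(x)=r_v(x)D(x).
\end{equation}

\begin{lemma}\label{rates}
(1) There are unique rational functions $h_v$, $v\ne0$, almost all zero, with
\begin{equation}\label{Lrat}
Lf(x)=\sum_vh_v(x)\bigl(f(x+v)-f(x)\bigr),\qquad f\in\A.
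\end{equation}
They satisfy $h_{wv}(wx)=h_v(x)$, and $h_v=r_v$ at generic points of $S$. In Case A they are polynomials and $h_v=r_v$ on all of $S$.

\noindent(2) The rates have polynomial growth on $S$.

\noindent(3) The set $V=\{v:h_v\ne0\}$ satisfies $V=-V$ and spans $\RR^d$. In Case A it generates $\ZZ^d$.
\end{lemma}

\begin{proof}
(1) Let $U$ contain $0$ and all the jumps, and take $\varphi(y)=|y|^2$. Then $D\neq0$, and $h_v=A/D$ agrees with $r_v$ at generic points of $S$. This gives \eqref{Lrat}. Conversely, \eqref{Lrat} applied to $F_x$ gives
\begin{equation}\label{lag3}
A=h_vD\qquad\text{whenever }U\supset V\cup\{0\}.
\end{equation}
Uniqueness follows, and it implies the symmetry under $W$. In Case A, take a polynomial $P$ which is $1$ at $v$ and $0$ on $U\setminus\{v\}$. Then $r_v(x)$ is the value at $x$ of $L$ applied to $y\mapsto P(y-x)$, and this is a polynomial in $x$.

(2) Only Case B is left. Let $x,y=x+v\in S$, and let $i\in I_s$ be the first index with $v_i\ne0$. Put $t=\max(x_i,y_i)$ and $f(z)=\prod_{j\in I_s}(t-z_j)$. One of the numbers $f(x),f(y)$ is zero. In the other, each factor has absolute value at least the minimum of $1$ and the gaps of $\rho$. Hence
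\[
r_v(x)\le C\sum_ur_u(x)\bigl(f(x+u)-f(x)\bigr)^2=C\bigl(L(f^2)-2fLf\bigr)(x),
\]
and the right hand side is a polynomial in $(t,x)$.

(3) The symmetry follows from \eqref{db} at a generic point. In Case A the rest is clear, since the jumps connect $S$.

In Case B, let $x\to y$ be a jump of positive rate. We claim that $y\in W(x+v)$ for some $v\in V\cup\{0\}$. If not, choose $f\in\A$ with $f(y)=1$ which vanishes at all these points $x+v$ and at all other targets of jumps from $x$. Then $L(f^n)(x)>0$ for every $n\ge1$. But for large $n$ the right hand side of \eqref{Lrat}, applied to $f^n$, tends to $0$ as we approach $x$ along a generic line. This proves the claim.

Suppose that every $v\in V$ were constant on a group $I_s$ with at least two elements. By the claim, no jump would change the differences $x_i-x_j$, $i,j\in I_s$, which is impossible. As $V$ is stable under $W$, its span therefore contains all $e_i-e_j$ with $i,j$ in one group. By the claim again it contains every jump, so it is $\RR^d$.
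\end{proof}

By part (2) and \eqref{db}, $L$ is symmetric with respect to $\pi$ on functions of polynomial growth. For such a function $u$ we have in particular
\begin{equation}\label{stat}
\sum_{x\in S}\pi(x)Lu(x)=0.
\end{equation}
A symmetric operator on a finite dimensional Euclidean space is diagonalizable. This proves the implication $(2)\Rightarrow(1)$ in both theorems.

Let $\Lambda$ be the lattice generated by $V$. A \emph{cocycle} on $\Lambda$ is a family of nonzero rational functions $R_u$, $u\in\Lambda$, with $R_{u+v}(x)=R_u(x)R_v(x+u)$. Extend $\pi$ by zero to $\rho+\ZZ^d$ and put
\begin{equation}\label{R}
R_v(x)=\frac{h_v(x)}{h_{-v}(x+v)},\qquad v\in V.
\end{equation}
For generic $x$ and $v\in V$ we have $x\in S$ if and only if $x+v\in S$, and so $\pi(x+v)=R_v(x)\pi(x)$. Multiplying along a path, we get for each $u\in\Lambda$ a rational function $R_u$ with
\begin{equation}\label{piR}
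\pi(x+u)=R_u(x)\pi(x)\qquad\text{for generic }x\in\rho+\ZZ^d.
\end{equation}
It does not depend on the path, since $S$ is not thin. Thus $(R_u)_u$ is a cocycle.

The only structure theorem that we quote is that of Ore and Sato (\cite[Appendix]{SSM}, \cite{AP}). It says that every cocycle on $\Lambda$ has the form $R_u(x)=T(x+u)/T(x)$, where
\begin{equation}\label{OS}
T(x)=Q(x)e^{b(x)}\prod_j\Gamma\bigl(\omega_j(x)+\gamma_j\bigr)^{\epsilon_j}.
\end{equation}
Here the product is finite, $Q\ne0$ is a complex rational function, $b$ is a complex linear form, the $\omega_j$ are nonzero linear forms with integer values on $\Lambda$, $\gamma_j\in\CC$ and $\epsilon_j=\pm1$.

\section{The weight at infinity}\label{sw}

Equation \eqref{piR} may fail on a thin set, so it does not make $\pi$ a multiple of $T$. The next lemma says that only rational hyperplanes can cause trouble. Statements of this kind are due to Payne \cite{Pa} (see also \cite{AP}). We prove the version we need in Section \ref{sproofs}. The \emph{chambers} of a finite family of hyperplanes are the components of the complement of their union.

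\begin{lemma}\label{payne}
Let $u:\ZZ^d\to\CC$ satisfy $u(x+e_i)=u(x)$ for all $i$ and generic $x$. Then there are a thin set $Z$ and finitely many rational hyperplanes through the origin such that, for each of their chambers $\mathcal C$, the function $u$ is constant on $(\mathcal C\cap\ZZ^d)\setminus Z$.
\end{lemma}

\begin{lemma}\label{weight}
There are a thin set $Z$ and finitely many rational hyperplanes through the origin with the following properties.

\noindent(1) Each chamber is either \emph{full} (all its points of $\rho+\ZZ^d$ outside $Z$ lie in $S$) or \emph{empty} (none of them does). At least one is full. We write $K$ for the closure of the union of the full chambers.

\noindent(2) There are $q\in\A\setminus\{0\}$ and $C,\eta>0$ with $|q(x)|\pi(x)\le Ce^{-\eta|x|}$ on $S$.

\noindent(3) For each $\xi\in K\setminus\{0\}$ there are points $x_t=t\xi+O(1)$ of $S\setminus Z$ with $\log\pi(x_t)\ge-Ct\log t$ as $t\to\infty$.

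\noindent(4) $K$ contains no line through the origin, and no $u\in\Lambda\setminus\{0\}$ with $R_u^*=1$.

\noindent(5) $h_v^*(\xi)>0$ for all $v\in V$ and generic $\xi\in K$.
\end{lemma}

\begin{proof}
Fix one of the finitely many cosets $x_0+\Lambda$ in $\rho+\ZZ^d$. At the points where $\omega_j(x)<0$, replace the factor $\Gamma(z)$, $z=\omega_j(x)+\gamma_j$, of \eqref{OS} by $(-1)^{\omega_j(x-x_0)}/\Gamma(1-z)$, which satisfies the same recurrence. The resulting function $\tilde T$ is finite and nonzero at generic points of the coset, and it satisfies \eqref{piR}. By Lemma \ref{payne}, outside a thin set $\pi/\tilde T$ is constant on each chamber of a suitable family of hyperplanes. (Translating the hyperplanes only affects a thin set of lattice points.)

In Case A there is one coset, and (1) follows. In Case B we add the walls of the cone of nonnegative vectors which are nonincreasing on each group. Then (1) is clear, and $K$ is this cone.

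Enlarge $Z$ so that it contains the hyperplanes, the lattice points with $|x|<2$ and the points of $S$ where some $h_v$ is undefined or differs from $r_v$. We may take $Z$ to be the zero set of a real polynomial $\zeta$ which is divisible by the numerator and by the denominator of $Q$. Stirling's formula gives
\begin{equation}\label{stir}
\log\pi(x)=\log|Q(x)|+E(x)+O(\log|x|),\qquad x\in S\setminus Z,
\end{equation}
where
\[
E(x)=\operatorname{Re}b(x)+\sum_j\epsilon_j\bigl(\omega_j(x)\log|\omega_j(x)|-\omega_j(x)\bigr).
\]
The function $E$ is continuous and odd. A bounded change of $x$ changes it by $O(\log|x|)$. With $\kappa=\sum_j\epsilon_j\omega_j$ we have
\[
E(t\xi)=t\bigl(E(\xi)+\kappa(\xi)\log t\bigr),\qquad t>0.
\]

Let $\xi\ne0$ lie in the closure of a full chamber. For each $t$, this chamber contains a lattice cube of side $\deg\zeta$ at bounded distance from $t\xi$. Some iterated difference of $\zeta$ of order $\deg\zeta$ is a nonzero constant. Hence the cube contains a point $x_t$ at which $|\zeta|$ is bounded below by a positive constant. Then $x_t\in S\setminus Z$ and $|Q(x_t)|\ge t^{-C}$, so
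\[
\log\pi(x_t)\ge E(t\xi)-C\log t .
\]
This proves (3).

Since $\pi$ has all moments, it also shows that $E(t\xi)/\log t\to-\infty$. Therefore either $\kappa(\xi)<0$, or $\kappa(\xi)=0$ and $E(\xi)<0$. On the compact set of unit vectors of $K$, the continuous functions $E+\kappa\log t$ are thus nonincreasing in $t$ and eventually negative at each point. By compactness there is $\eta>0$ with
\begin{equation}\label{Eneg}
E(x)\le-2\eta|x|\qquad\text{for all large }x\in K.
\end{equation}
Now (2) follows from \eqref{stir} with $q(x)=\prod_{w\in W}\zeta(wx)$.

Since $E$ is odd, \eqref{Eneg} shows that $K$ contains no line. By \eqref{OS}, the derivative of $E$ along $u\in\Lambda$ is $\log|R_u^*|$ off the hyperplanes $\omega_j=0$. If $R_u^*=1$, then $E$ is constant on generic lines parallel to $u$, and by continuity $E(tu)=0$ for all $t$. Together with \eqref{Eneg} this proves (4).

Finally, (5) follows from $h_v(x_t)=r_v(x_t)\ge0$.
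\end{proof}

\section{When does $L$ preserve the degree?}\label{sdeg}

We now assume that $\A$ has a basis of eigenfunctions, and show that $L$ always does.

Write $\partial_v$ for the derivative along $v$. For a homogeneous $f\in\A$ of degree $n$, Taylor's formula and \eqref{Lrat} give
\begin{equation}\label{Lj}
(Lf)^{[n+j]}=L_jf,\qquad L_j=\sum_{v\in V}\sum_{k\ge1}\frac1{k!}\,h_v^{[j+k]}\,\partial_v^k .
\end{equation}
Each $L_j$ is a differential operator of finite order, and $L_j=0$ for large $j$.

\begin{theorem}\label{degree}
$L_j=0$ for all $j>0$. In particular $\deg Lf\le\deg f$ for all $f\in\A$.
\end{theorem}

\begin{proof}
We first work in the ideal generated by the polynomial $q$ of Lemma \ref{weight}.

\medskip
\noindent\textbf{First step.} \emph{If $f\in q\A$, then $\deg Lf\le\deg f$.}

Put $n=\deg f$. The polynomial $f$ lies in a finite dimensional subspace of $\A$ which is stable under $L$. For small $\varepsilon>0$, let $g$ be the solution of $g-\varepsilon Lg=f$ in this subspace.

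Fix $M\ge0$ and put $u=(g-M)_+$, where $a_+=\max(a,0)$. Since the rates are nonnegative, $Lu\ge Lg$ where $g>M$, and $Lu\ge0$ elsewhere. Hence $u-\varepsilon Lu\le(f-M)_+$ on $S$. Sum against $\pi$, use \eqref{stat}, and do the same for $-g$. We get
\[
\sum_{x\in S}\pi(x)\bigl(|g(x)|-M\bigr)_+\le\sum_{x\in S}\pi(x)\bigl(|f(x)|-M\bigr)_+ .
\]
Let $M$ be the maximum of $|f|$ on the ball of radius $R$, so that $M=O(R^n)$. By Lemma \ref{weight}(2), the right hand side is $O(e^{-\eta R/2})$.

Choose $\xi\in K\setminus\{0\}$ with $g^*(\xi)\ne0$, take the points $x_t$ of Lemma \ref{weight}(3), and put $R=t^{1+\sigma}$ with $\sigma>0$. Then
\[
|g(x_t)|\le M+O\bigl(e^{Ct\log t-\eta R/2}\bigr)=O\bigl(t^{n(1+\sigma)}\bigr).
\]
As $\sigma$ is arbitrary, $\deg g\le n$. Finally $Lf=\lim_{\varepsilon\to0}(g-f)/\varepsilon$.

\medskip
\noindent\textbf{Second step.} \emph{Removing $q$.}

Let $j$ be the largest index with $L_j\ne0$, and suppose that $j>0$. For homogeneous $f\in\A$, the part of $L(qf)$ of degree $\deg(qf)+j$ is $L_j(q^*f)$. It vanishes by the first step. So the nonzero differential operator $f\mapsto L_j(q^*f)$ annihilates $\A$. This is impossible, because near a generic point $\A$ contains all polynomials in a system of local coordinates, namely the power sums of the groups.
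\end{proof}

\begin{lemma}\label{quad}
For each $v\in V$ one of the following holds.

\noindent(a) $h_v$ and $h_{-v}$ have degree at most one. We then call $v$ \emph{linear}.

\noindent(b) $h_v$ and $h_{-v}$ have degree two and $h_v^*=h_{-v}^*$, so that $R_v^*=1$. We then call $v$ \emph{quadratic}.
\end{lemma}

\begin{proof}
Fix a generic $\xi\in K$, so that all $h_v^*(\xi)$, $v\in V$, are positive. Let $k=\max_v\deg h_v$. The second order part of $L_{k-2}$ is $\frac12\sum_vh_v^{[k]}\partial_v^2$, and it does not vanish at $\xi$. Hence $k\le2$.

Let $V_2=\{v\in V:\deg h_v=2\}$ and $a_v=h_v^*(\xi)$. The equation $L_1=0$ gives
\begin{equation}\label{drift}
\sum_{v\in V_2}a_vv=0 .
\end{equation}
By the cocycle identity, $R_{u+v}^*=R_u^*R_v^*$. Hence $u\mapsto\deg R_u$ and $u\mapsto\log R_u^*(\xi)$ are additive on $\Lambda$, and they extend to linear forms on $\RR^d$.

Apply the first form to \eqref{drift}. For $v\in V_2$ we have $\deg R_v=2-\deg h_{-v}\ge0$. So all these numbers are zero, and $V_2=-V_2$. Now apply the second form:
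\[
0=\sum_{v\in V_2}a_v\log\frac{a_v}{a_{-v}}=\frac12\sum_{v\in V_2}(a_v-a_{-v})(\log a_v-\log a_{-v}).
\]
All terms on the right are nonnegative, so $a_v=a_{-v}$. This holds for generic $\xi$ in an open set, and therefore $h_v^*=h_{-v}^*$.
\end{proof}

\section{Jumps of one particle}\label{sone}

Let $\Phi$ be the set of vectors $\pm e_i$ and $e_i-e_j$, $i\ne j$. A symmetric subset of $\Phi$ is a graph on $\{0,1,\ldots,d\}$, where $\pm e_i$ is the edge $\{0,i\}$ and $\pm(e_i-e_j)$ is the edge $\{i,j\}$. It spans $\RR^d$ exactly when the graph is connected, and then it generates $\ZZ^d$. Both problems will be reduced to the following lemma.

\begin{lemma}\label{one}
Let $V=-V\subset\Phi$ span $\RR^d$, and let $P_v$, $v\in V$, be nonzero real polynomials such that:

\noindent(1) $x_j$ divides $P_v$ if $v_j=-1$;

\noindent(2) either $P_v$ and $P_{-v}$ have degree at most one, or $v=e_i-e_j$ and they have degree two and the same leading part;

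\noindent(3) the functions $P_v(x)/P_{-v}(x+v)$ belong to a cocycle on $\ZZ^d$;

\noindent(4) all $P_v^*$ are positive at some point $\xi$ with positive coordinates.

\noindent Then $(P_v)_v$ is a Charlier--Meixner system.
\end{lemma}

\begin{proof}
Multiply the cocycle by $\prod_i\Gamma(x_i+u_i+1)/\Gamma(x_i+1)$, and call the result $G_u$. Put $g_i=G_{e_i}$. Then $G_{e_i-e_j}(x+e_j)=g_i(x)/g_j(x)$ and
\begin{equation}\label{comp}
g_i(x+e_j)g_j(x)=g_j(x+e_i)g_i(x).
\end{equation}
By (1), (2) and (4) there are three kinds of edges.

For an edge $\{0,i\}$ we have $P_{-e_i}=\mu_ix_i$ with $\mu_i>0$, and $P_{e_i}=\mu_ig_i$. So $g_i$ is affine.

For a linear edge $\{i,j\}$ we have $P_{e_i-e_j}=ax_j$ and $P_{e_j-e_i}=a'x_i$ with $a,a'>0$. Then $g_i/g_j=a/a'$.

For a quadratic edge the common leading part is $ax_ix_j$ with $a>0$. So $P_{e_i-e_j}=ax_j(x_i+\alpha)$ and $P_{e_j-e_i}=ax_i(x_j+\alpha')$, and $g_i/g_j=(x_i+\alpha)/(x_j+\alpha')$.

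Suppose that $g_j$ is affine and $\{i,j\}$ is quadratic. Substituting the last formula in \eqref{comp} gives
\[
(g_j+\partial_jg_j)(x_j+\alpha')=(g_j+\partial_ig_j)(x_j+\alpha'+1),
\]
that is, $g_j+\partial_ig_j=(\partial_jg_j-\partial_ig_j)(x_j+\alpha')$. The right hand side does not depend on $x_i$, so $\partial_ig_j=0$. Hence, for a constant $c\ne0$,
\begin{equation}\label{incl}
g_j=c(x_j+\alpha'),\qquad g_i=c(x_i+\alpha).
\end{equation}
Starting from the vertex $0$ and following the edges, we find that every $g_i$ is affine with $g_i^*(\xi)>0$. In particular \eqref{incl} holds for every quadratic edge.

Now \eqref{comp} reads
\begin{equation}\label{comp2}
(\partial_jg_i)\,g_j=(\partial_ig_j)\,g_i .
\end{equation}
Let $B_0$ be the set of $i$ for which $g_i$ is constant. Divide the other indices into blocks, putting $i$ and $j$ together when $g_i$ and $g_j$ are proportional. By \eqref{comp2}, $\partial_jg_i=0$ if $i$ and $j$ lie in different blocks, and $\partial_jg_i=\partial_ig_i$ if they lie in the same block. This gives \eqref{g}, with $c_i>0$.

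A linear edge joins indices of one block and has $a/a'=c_i/c_j$, so it is a hop. By \eqref{incl}, a quadratic edge is an inclusion.
\end{proof}

For later use, we attach to any Charlier--Meixner system the function
\begin{equation}\label{w}
\varpi(x)=\prod_{i=1}^d\frac{c_i^{\lambda_i}}{\Gamma(x_i+1)}\prod_{k=1}^m(\beta_k+\rho_{B_k})_{\lambda_{B_k}},\qquad x=\rho+\lambda,\quad\lambda\in\NN^d,
\end{equation}
where $(a)_n=a(a+1)\cdots(a+n-1)$. It satisfies $(x_i+1)\varpi(x+e_i)=g_i(x)\varpi(x)$. For each line of the table this gives
\begin{equation}\label{wdb}
\varpi(x)P_v(x)=\varpi(x+v)P_{-v}(x+v),\qquad x,\ x+v\in\rho+\NN^d.
\end{equation}
When all $\beta_k+\rho_{B_k}$ are positive, $\varpi$ is a positive multiple of $\pi_0$.

\section{Chains on a lattice}\label{slat}

\begin{proof}[Proof of Theorem \ref{thA}]
Take first an admissible system. Its rates are nonnegative on $\NN^d$ and vanish for the jumps which leave $\NN^d$. The jumps connect $\NN^d$, because a particle can be moved along the graph to the vertex $0$ and back. The weight $\pi_0$ has all moments by the multinomial theorem, and \eqref{db} is \eqref{wdb}. So we have a reversible chain. Its quadratic rates come in opposite pairs with the same leading part, so \eqref{Lj} shows that it preserves the degree. This proves $(3)\Rightarrow(2)$.

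We already know that $(2)\Rightarrow(1)$. Assume (1). We identify $r_v$ with the polynomial $h_v$ and prove (3) in four steps.

\medskip
\noindent\textbf{First step.} \emph{The cone $K$ is convex, and its walls divide the rates.}

Suppose that a full chamber $\mathcal C$ and an empty chamber $\mathcal C'$ share a wall. Let $\ell$ be the primitive integer linear form which vanishes on this wall and is positive on $\mathcal C$. Choose $M>0$ so that $Z$ contains no hyperplane $\ell=j$ with $|j|\ge M$.

Say that the integer $j$ leads to $j+\ell(v)$ if $r_v$ does not vanish identically on the hyperplane $\ell=j$. Let $Y_\ell$ be the set of integers which can be reached in zero or more such steps from an integer $j_0\ge M$. Since the jumps connect $S$, we have $\ell(S)\subset Y_\ell$.

Let $j\in Y_\ell$ be reached from $j_0\ge M$ by steps $v_1,\ldots,v_n$. The points of $\mathcal C$ with $\ell=j_0$ which lie far out along the interior of the wall include a translate of an open cone of that hyperplane. The lattice points of such a cone are Zariski dense in the hyperplane. Outside a proper subvariety, such a point $x$ is not in $Z$, and all the rates along the path $x,x+v_1,x+v_1+v_2,\ldots$ are nonzero. Then the whole path lies in $S$. We conclude that
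\begin{equation}\label{dense}
S\cap\{\ell=j\}\text{ is Zariski dense in }\{\ell=j\},\qquad j\in Y_\ell .
\end{equation}
If $j\le-M$, the end point of the path could be taken in $\mathcal C'\setminus Z$, which is impossible. So $Y_\ell$ is bounded below, and $\ell\ge0$ on $K$.

Let $\ell_1,\ldots,\ell_N$ be the different forms obtained in this way. No two are proportional, since $K$ has interior points. A generic segment inside the cone $\{\ell_1>0,\ldots,\ell_N>0\}$ never passes from a full chamber to an empty one. Therefore
\[
K=\{\ell_1\ge0,\ldots,\ell_N\ge0\}.
\]
Suppose that $\ell_a(v)=-n<0$. Each residue class modulo $n$ has a least element $j$ in $Y_{\ell_a}$. As $j-n\notin Y_{\ell_a}$, the rate $r_v$ vanishes on $\ell_a=j$. Writing $t_-=\max(-t,0)$, we obtain that
\begin{equation}\label{div}
\prod_{a=1}^N\ell_a^{\ \ell_a(v)_-}\quad\text{divides}\quad r_v^* .
\end{equation}

\medskip
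\noindent\textbf{Second step.} \emph{The cone is an orthant and one particle jumps at a time.}

The map $\iota=(\ell_1,\ldots,\ell_N):\ZZ^d\to\ZZ^N$ is injective, because $K$ contains no line. Apply \eqref{div} to $v$ and to $-v$.

If $v$ is linear, then $\iota(v)$ has the form $\pm e_a$ or $e_a-e_b$. If $v$ is quadratic, then $r_v^*=r_{-v}^*$ gives $\sum_a|\ell_a(v)|\le2$. By Lemma \ref{weight}(4), neither $v$ nor $-v$ lies in $K$, so $\iota(v)$ has the form $e_a-e_b$.

Thus $\iota(V)$ is a graph on $\{0,1,\ldots,N\}$. If it had a component $B$ not containing $0$, then $\sum_{a\in B}\ell_a$ would vanish on $V$, and hence on $\RR^d$. This is absurd, since the sum is positive inside $K$. So the graph is connected, $\iota(V)$ generates $\ZZ^N$, and $\iota$ is an isomorphism. In particular $N=d$.

Take $\ell_a-\min Y_{\ell_a}$ as new coordinates $x_a$. Then $S\subset\NN^d$, $V\subset\Phi$, and $x_j$ divides $r_v$ when $v_j=-1$. By Lemma \ref{one}, the rates form a Charlier--Meixner system.

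\medskip
\noindent\textbf{Third step.} $S=\NN^d$.

Let $\{i,j\}$ be an inclusion edge, with $g_i=c_i(x_i+\beta)$. By \eqref{dense}, $S$ has a point with $x_i=0$ and $x_j>0$. The rate $r_{e_i-e_j}$ is nonnegative there, so $\beta\ge0$. If $\beta=0$, all the jumps which increase $x_i$ have rate zero on $x_i=0$, and the jumps do not connect $S$. Hence $\beta>0$.

It follows that every $v\in V$ with $v_j=-1$ has positive rate at all points of $S$ with $x_j>0$. Moving a particle along the graph from $j$ to $0$, we see that $x\in S$ and $x_j>0$ imply $x-e_j\in S$. Since $S$ has points with all coordinates arbitrarily large, $S=\NN^d$.

\medskip
\noindent\textbf{Fourth step.} \emph{The system is admissible.}

By \eqref{db} and \eqref{wdb}, the quotient $\varpi/\pi$ does not change under jumps of positive rate. So it is a constant, and this constant is positive since $\varpi(0)=1$. From $\varpi(e_i)>0$ we get $\beta_k>0$. The sum of $\varpi$ over the points supported in $B_k$ is $\sum_n(\beta_k)_nc_{B_k}^n/n!$. It is finite, so $c_{B_k}<1$.
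\end{proof}

For $d=1$ the theorem separates the classical operators from those of \cite{DI}.

\begin{corollary}
Let $\pi$ be a positive weight with finite moments on an infinite set $S\subset\ZZ$. Let $\mathcal D$ be a real difference operator of finite order on $S$, symmetric with respect to $\pi$, whose shifts connect $S$ and which has the orthogonal polynomials of $\pi$ as eigenfunctions. Suppose that its off-diagonal entries do not take both signs. Then, up to an affine change of the variable, a constant factor and an additive constant, $\mathcal D$ is the second order Charlier or Meixner operator.
\end{corollary}

\begin{proof}
One of the operators $\pm(\mathcal D-\mathcal D1)$ is a reversible chain.
\end{proof}

Two of the hypotheses of Theorem \ref{thA} can be relaxed.

\begin{corollary}
Theorem \ref{thA} remains true if infinitely many jumps are allowed in \eqref{L}, provided that the rates are polynomials of bounded degree and $\sum_vr_v(x)|v|^n<\infty$ for all $x\in S$ and $n\ge0$. In particular, condition (1) then forces the jumps to be bounded.
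\end{corollary}

\begin{proof}
A polynomial of bounded degree is determined by its values at a fixed finite subset of $S$. Hence the coefficients of the $r_v$ are absolutely summable against every power of $|v|$. This justifies the symmetry of $L$ and the sums over $v$ in Section \ref{sdeg}. The conclusions of Lemma \ref{rates} hold with $h_v=r_v$, except that $V$ may be infinite. Formula \eqref{piR} and the first step above involve only finitely many jumps at a time. In Lemma \ref{quad} we choose $\xi$ outside countably many hypersurfaces. The finiteness of $V$ was not used elsewhere.
\end{proof}

\begin{corollary}
Let the jumps of the operator \eqref{L} connect a set $S\subset\ZZ^d$ which is not thin. Instead of \eqref{db}, assume only that $\pi$ is a stationary weight with finite moments. Suppose that the complex polynomials have a basis of eigenfunctions of $L$ which is an orthogonal basis of $\ell^2(S,\pi)$. Then $\pi$ is an affine image of a multiple of a weight \eqref{pi0} on $\NN^d$.
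\end{corollary}

\begin{proof}
The rates are polynomials, as in Lemma \ref{rates}. Let $L^*$ have rates $\pi(x+v)r_{-v}(x+v)/\pi(x)$. By stationarity their sum is $\sum_vr_v(x)$, so they have polynomial growth, and $L^*$ is adjoint to $L$ on polynomials. If $f$ belongs to the basis and $Lf=zf$, then $L^*f-\bar zf$ is orthogonal to the whole basis, so it is zero. Hence Theorem \ref{thA} applies to the reversible chain $L+L^*$.
\end{proof}

\begin{remark}
Some orthogonality is needed. The operator $x(f(x-1)-f(x))+f(x+2)-f(x)$ on $\NN$ has a polynomial eigenfunction of each degree $n$, with eigenvalue $-n$. Finite moments are needed as well, as the Hahn-type polynomials on $\NN$ of \cite[Section 4]{IX} show.
\end{remark}

\section{Chains on partitions}\label{spar}

In Case B the functions $h_v$ have poles. The next lemma, proved in Section \ref{sproofs}, shows that for extreme jumps the zeros make up for them. Let $D_v$ be the denominator in \eqref{J}.

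\begin{lemma}\label{poles}
Assume that $L\A\subset\A$, and let $v$ be a vertex of the convex hull of $V$. Then $h_vD_v$ is a polynomial. It vanishes on the hyperplanes $x_i=n$ for integers $0\le n<-v_i$. If $i,j$ lie in one group and $\theta$ is any gap $\rho_a-\rho_{a+1}$ of that group, it also vanishes on $x_i-x_j=\theta+n$ for integers $0\le n<v_j-v_i$.
\end{lemma}

We also need the identity
\begin{equation}\label{Jd}
\frac{J_v(x)}{J_{-v}(x+v)}=\frac{\delta(x+v)}{\delta(x)} .
\end{equation}
To check it, take $i<j$ in $I_s$ and put $t=x_i-x_j$, $\theta=\theta_s$ and $k=v_j-v_i$. Exchanging $x$ and $x+v$ if necessary, assume $k\ge0$. The pair contributes
\[
\frac{t-k}{t}\prod_{n=0}^{k-1}\frac{t-\theta-n}{t-k+\theta+n}
\]
to both sides.

\begin{lemma}\label{model}
Assume that the gaps of $\rho$ on each $I_s$ are equal to $\theta_s$, and let $(P_v)_v$ be an invariant Charlier--Meixner system. For $f\in\A$, the rational function
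\[
\tilde Lf(x)=\sum_vP_v(x)J_v(x)\bigl(f(x+v)-f(x)\bigr)
\]
belongs to $\A$ and has degree at most $\deg f$. Its value at $x\in S_\rho$ is the sum of the terms with $x+v\in S_\rho$, and $J_v(x)>0$ for these terms.
\end{lemma}

\begin{proof}
For $v\in\Phi$, the factors of $D_v$ are different forms $x_i-x_j$, together with $x_i-x_j-1$ when $v=e_j-e_i$ and $i,j$ lie in one group. The last factor divides $f(x+v)-f(x)$, since on its zero set $x+v$ is obtained from $x$ by a transposition. So the product of $\tilde Lf$ with the Vandermonde determinants of the groups is a polynomial. It is antisymmetric in each group, and hence $\tilde Lf\in\A$. As $J_v^*=1$ and the quadratic terms cancel in pairs, \eqref{Lj} gives the bound on the degree.

The forms $x_i-x_j$ do not vanish on $S_\rho$. Let $x=\rho+\lambda\in S_\rho$ and $x+v\notin S_\rho$. There are two possibilities. Either $x_i=0$ and $v_i=-1$ for the last index $i$ of a group, and then $P_v(x)=0$. Or $\lambda_i-\lambda_{i+1}<v_{i+1}-v_i$ inside a group, and then the numerator of $J_v$ vanishes at $x$. In both cases the term is zero.

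If $x+v\in S_\rho$, the factors of $J_v(x)$ with $i<j$ are quotients of positive numbers, and those with $i>j$ are quotients of negative numbers.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
Take first the data in (3). By Lemma \ref{model}, each jump inside $S_\rho$ with $P_v\ne0$ has positive rate. By invariance, an edge between two groups, or between a group and $0$, is present for all their indices. So boxes can be moved along the graph and removed one by one, and the jumps connect $S_\rho$.

By \eqref{wdb} and \eqref{Jd}, the weight $\pi_0\delta$ satisfies \eqref{db}. On $S_\rho$, the functions $\delta(x)$, $\Gamma(x_i+1)/\lambda_i!$ and $\Gamma(\beta_k+x_{B_k})/\lambda_{B_k}!$ are bounded above and below by powers of $2+|x|$. The multinomial theorem then shows that all moments are finite. So we have a reversible chain, and Lemma \ref{model} gives $(3)\Rightarrow(2)$.

It remains to prove $(1)\Rightarrow(3)$, which we do in three steps.

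\medskip
\noindent\textbf{First step.} \emph{One box jumps at a time.}

Let $\theta_s$ be the smallest gap of $\rho$ on $I_s$ (any positive number if $I_s$ has one element). Let $v$ be a vertex of the convex hull of $V$; then so is $-v$. By Lemma \ref{poles},
\[
h_v=P_vJ_v,
\]
where $P_v$ is a polynomial divisible by $\prod_i\prod_{0\le n<-v_i}(x_i-n)$. Moreover $P_v^*=h_v^*$.

If $v$ is linear, this gives $v\in\Phi$. If $v$ is quadratic, it gives $\sum_i|v_i|\le2$. Suppose in this case that all the entries of $v$ are nonnegative. Then $u=\sum_{w\in W}wv$ is a nonzero vector of $K$ with $R_u^*=1$, against Lemma \ref{weight}(4). The same applies to $-v$. Hence a quadratic vertex has the form $e_i-e_j$.

Thus $V$ lies in the convex hull of $\Phi$. The nonzero lattice points of this polytope are the elements of $\Phi$, and they are all vertices of it. Therefore $V\subset\Phi$, and the above applies to every $v\in V$.

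\medskip
\noindent\textbf{Second step.} \emph{The gaps are equal and the rates have the stated form.}

Suppose that $I_s$ has a gap $\theta'>\theta_s$. Since $V$ spans $\RR^d$, some $v\in V$ is not constant on $I_s$. Changing its sign if necessary, we may assume that $v$ has an entry $-1$. Then $P_v^*$ is a monomial, by the first step. On the other hand, take $i,j\in I_s$ with $v_i<v_j$. By Lemma \ref{poles}, $h_vD_v$ vanishes on $x_i-x_j=\theta'+v_j-v_i-1$, whereas the numerator of $J_v$ does not. So $x_i-x_j$ divides $P_v^*$, a contradiction.

By \eqref{R} and \eqref{Jd}, the functions $P_v(x)/P_{-v}(x+v)$ belong to the cocycle $R_u(x)\delta(x)/\delta(x+u)$. Lemma \ref{one} now shows that $(P_v)_v$ is a Charlier--Meixner system. It is invariant by Lemma \ref{rates}(1), since the $g_i$ are determined by the $P_v$. By \eqref{Lrat}, $L=\tilde L$ on $\A$. As $\A$ separates the points of $S_\rho$, Lemma \ref{model} gives $r_v(x)=P_v(x)J_v(x)$ whenever $x,x+v\in S_\rho$.

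\medskip
\noindent\textbf{Third step.} \emph{The system is admissible.}

By \eqref{wdb} and \eqref{Jd}, $\varpi\delta/\pi$ is constant on $S_\rho$, and it is positive at $\rho$. Hence $g_i(x)>0$ whenever $x,x+e_i\in S_\rho$. Add boxes one at a time, starting from $\lambda=0$, until a box enters the block $B_k$ for the first time. This step gives $\beta_k+\rho_{B_k}>0$. Thus $\pi$ is a multiple of $\pi_0\delta$.

Let $B'$ be the union of the $n$ different images of $B_k$ under $W$. It is a union of groups, and $c_i$ is constant on each group. Take $\lambda_i=\lfloor tc_i\rfloor$ for $i\in B'$ and $\lambda_i=0$ otherwise. Stirling's formula gives
\[
\log\pi(\rho+\lambda)=nt\,c_{B_k}\log c_{B_k}+O(\log t).
\]
Since $\pi$ has all moments, $c_{B_k}<1$.
\end{proof}

\section{Proofs of Lemmas \ref{payne} and \ref{poles}}\label{sproofs}

\begin{proof}[Proof of Lemma \ref{payne}]
Call a set \emph{flat} if it lies in finitely many hyperplanes $\ell=\text{const}$, with $\ell$ a nonzero integer linear form. Let $\Sigma(u)$ be the Zariski closure of the set of points $x$ with $u(x+e_i)\ne u(x)$ for some $i$. It is a proper subvariety, and lattice points are dense in each of its irreducible components.

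\medskip
\noindent\textbf{First step.} \emph{After changing $u$ on a thin set, $\Sigma(u)$ is flat.}

If $\Sigma(u)$ is not flat, let $X$ have the largest dimension among its components which are not flat. A translate of $X$ is then contained in $\Sigma(u)$ only if it is a component.

Let $G=\{a\in\ZZ^d:X+a=X\}$. If $a\in G$, then $X$ is stable under the whole line $\RR a$. So $\ZZ^d/G$ is free. Its rank is at least two, since otherwise $X$ would be a translate of a rational hyperplane.

For $a\in\ZZ^d$, let $u_a$ be the function $z\mapsto u(z+a)$ on $X\cap\ZZ^d$. We identify two such functions if they agree outside a proper subvariety of $X$. If $X+a$ is not a component of $\Sigma(u)$, then $u_a=u_{a+e_i}$ for all $i$. The exceptional $a$ form finitely many classes modulo $G$.

Since $\ZZ^d/G$ has rank at least two, any two points whose classes lie outside a large ball are joined by a lattice path which avoids the exceptional classes. So $u_a$ is the same function $h$ for all these $a$. Comparing $a$ with $a+g$, we see that $h$ is invariant under each $g\in G$.

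Let $a_1,\ldots,a_n$ represent the remaining classes. Choose a representative of $h$ and redefine $u(z+a_k)=h(z)$ for $z\in X\cap\ZZ^d$, making any choice where two translates meet. Different translates of $X$ meet in proper subvarieties, so now $u_a=h$ for every $a$.

The new $\Sigma(u)$ lies in the union of the old one and finitely many translates of $X$, and no translate of $X$ is a component of it. So it has fewer components of dimension $\dim X$ which are not flat, and none of larger dimension. The procedure therefore ends.

\medskip
\noindent\textbf{Second step.} \emph{Conclusion.}

Now there are integer forms $\ell_1,\ldots,\ell_n$ and a number $M$ such that $u(x+e_i)=u(x)$ whenever all $|\ell_k(x)|>M$. Take two lattice points in one chamber of the hyperplanes $\ell_k=0$, at both of which all $|\ell_k|$ exceed $M'$. Join them by a lattice path within distance $d$ of the segment between them. If $M'$ is large enough, $u$ is constant along this path. The lattice points with some $|\ell_k|\le M'$ form a thin set.
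\end{proof}

\begin{proof}[Proof of Lemma \ref{poles}]
We use the polynomials $A$ and $D$ of \eqref{lag}, for a finite set $U\supset V\cup\{0\}$. Recall from \eqref{lag3} that $A=h_vD$. Let $H$ be an irreducible hypersurface of $\CC^d$.

\medskip
\noindent\textbf{First step.} \emph{The order of $D$ along $H$.}

Say that $u\in U\setminus\{v\}$ \emph{collides} on $H$ if there is $w\in W$ with $w(x+v)=x+u$ for all $x\in H$. If $u$ does not collide, the orbits of $x+u$ and $x+v$ differ at some point of $H$. Then $\varphi(x+v)-\varphi(x+u)$ does not vanish identically on $H$ for some $\varphi\in\A$.

If $u$ collides, then $w-1$ has rank one, so $w$ is a transposition $(i\,j)$. Name the indices so that $\nu=v_j-v_i\ge0$. For some integer $k\ne0$,
\begin{equation}\label{coll}
u=v+k(e_i-e_j),\qquad H=\{x_i-x_j=\nu-k\}.
\end{equation}
So at most one $u$ collides on $H$. For $\varphi(y)=|y|^2$, its factor $\varphi(x+v)-\varphi(x+u)$ has a simple zero along $H$.

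A real vector space is not a finite union of proper subspaces. Hence we can choose $\varphi$ so that $D$ has order one along $H$ if there is a collision, and order zero otherwise. Notice that $D_v$ vanishes on the hyperplane \eqref{coll} when $1\le k\le\nu$.

\medskip
\noindent\textbf{Second step.} \emph{The poles.}

Take $U=V\cup\{0\}$ and suppose that $u$ collides. The convex hull of $V$ contains $u$ and its image $v+(\nu-k)(e_i-e_j)$ under $(i\,j)$. If $k<0$ or $k>\nu$, the vertex $v$ would lie strictly between these two points. So $1\le k\le\nu$. Thus, along every $H$, the order of $D$ is at most that of $D_v$. It follows that $h_vD_v$ has no poles.

\medskip
\noindent\textbf{Third step.} \emph{The zeros.}

The group $W$ permutes the vertices, and $(h_{wv}D_{wv})(wx)=(h_vD_v)(x)$. So it is enough to treat, for all vertices $v$, two kinds of hyperplanes $H$:
\begin{itemize}
\item $x_a=n$, where $a$ is the last index of a group and $0\le n<-v_a$;
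\item $x_a-x_{a+1}=\rho_a-\rho_{a+1}+n$, where $a,a+1$ lie in one group and $0\le n<v_{a+1}-v_a$.
\end{itemize}
In both cases $X=S_\rho\cap H$ is Zariski dense in $H$. For $x\in X$ we have $x+v\notin S_\rho$, so $r_v(x)=0$.

Let $U$ consist of $V\cup\{0\}$ and of all $u$ with $r_u(x)>0$ for some $x\in X$. By \eqref{lag2}, $A$ vanishes on $X$, and hence on $H$.

If a vector of $V\cup\{0\}$ collides on $H$, then $D_v$ vanishes on $H$ by the second step. Suppose that one of the added vectors $u$ collides. Then $H$ is of the second kind, and $(i,j)=(a,a+1)$ in \eqref{coll}. For some $x\in X$, both $x$ and $x+u$ lie in $S_\rho$. Therefore
\[
\nu-k=x_a-x_{a+1}>0,\qquad k=(x+u)_a-(x+u)_{a+1}>0,
\]
and again $D_v$ vanishes on $H$.

In every case the order of $D$ along $H$ is at most that of $D_v$. Hence $h_vD_v=AD_v/D$ vanishes on $H$.
\end{proof}

\end{document}
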